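# A short proof of the Aronson–Bénilan estimate for fast diffusion under the Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the differential Harnack estimate of H.-D. Cao and M. Zhu for $u_t=\Delta u^p+Ru$, $p<1$, on a complete Ricci flow with bounded nonnegative curvature operator. Their argument proves a local estimate, deduces a rough global estimate, and then sharpens it by a second maximum principle. We replace these three steps by one comparison with a barrier that is quadratic in the pressure. The constants and the range of $p$ are unchanged, and no bound on $u$ is needed.

## 1. Introduction

Throughout, $(M^n,g(t))$, $t\in[0,T]$, is a connected complete solution of $\partial_tg=-2\operatorname{Rc}$ with bounded curvature and nonnegative curvature operator. We write $R$ for the scalar curvature and put
$$\Lambda=R_{\max}=\sup_{M\times[0,T]}R .$$
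Thus $0\le \operatorname{Rc}\le\Lambda g$. We consider the equation
$$u_t=\Delta u^p+Ru. \tag{1}$$

**Theorem 1.** *Let $1-\frac1n<p<1$, let $u$ be a smooth positive solution of (1) on $M\times(0,T]$, and let $v=\frac{p}{p-1}u^{p-1}$. Then*
$$\frac{|\nabla v|^2}{v}-2\frac{v_t}{v}-\frac Rv+KR_{\max}+\frac{2\alpha}{t}\ge0\qquad\text{on }M\times(0,T],$$
*where $\alpha=\frac{n(1-p)}{1-n(1-p)}$ and $K=(1-p)\max\{\alpha+\frac12,\,2\alpha\}$.*

### Previous results

Estimates of this kind go back to Aronson and Bénilan [1] on $\mathbb R^n$, and to Li and Yau [10] for the heat equation on manifolds. For fast diffusion with a fixed metric, see Lu, Ni, Vázquez and Villani [11] and Qian and Zhang [13]. Under the Ricci flow, (1) was treated for $p=1$ by X. Cao and Hamilton [7], and for $p>1$ by H.-D. Cao and Zhu [5]. Azami [2] considers the porous medium equation under other flows on closed manifolds.

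For bounded $u$, Theorem 1 is the main theorem of Cao and Zhu [6, Theorem 1.1]. Theirs is the only proof I know. It starts from an evolution identity computed in [5] and has three steps:

1. A Li–Yau cutoff argument gives a local estimate with worse constants [6, Proposition 2.9]. On a ball $B_r$, its error term contains $r^{-2}\sup_{B_{2r}}|v|$.
2. Letting $r\to\infty$ gives a rough global estimate [6, Corollary 2.10].
3. A second maximum principle argument, using the rough estimate and a smooth exhaustion function with bounded Hessian, gives the stated constants [6, Theorem 2.11].

### What is new

**One comparison replaces the three steps.** Lemma 2 below is a maximum principle that needs no information at infinity. The rough estimate and the smooth exhaustion function are therefore unnecessary, and no cutoff terms enter the Harnack computation.

**The computation is short and is included in full.** We do not divide the Harnack quantity by $v$. Its evolution equation, which is equivalent to the one used in [6], is then a linear combination of three one-line formulas.

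**No bound on $u$ is used.** This matters even for the statement in [6]. As written in the arXiv version, steps 2 and 3 use $\sup|v|<\infty$. Since $p<1$, this means $\inf u>0$, which does not follow from boundedness of $u$. For example, the Barenblatt solutions on $\mathbb R^n$ are bounded at positive times, but $|v|$ grows like $|x|^2$. Our proof covers all smooth positive solutions.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is a supplement showing that the same lemma gives the more general estimates [6, Theorems 2.6 and 2.11], both at once.

The spatial factor in our barrier is the classical one of Keller–Osserman type [9, 12], which Brezis [3] used to remove conditions at infinity for semilinear equations. The cut locus is handled by Calabi's trick [4]. A correction proportional to the pointwise pressure also appears in [13], where it absorbs negative Ricci curvature.

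### Facts used

We use the Bochner formula, the Laplacian comparison $\Delta d\le (n-1)/d$ at smooth points of a distance function when $\operatorname{Rc}\ge0$, and the standard Ricci flow identities
$$\begin{gathered}
\partial_t|\nabla h|^2=2\langle\nabla h,\nabla h_t\rangle+2\operatorname{Rc}(\nabla h,\nabla h),\\
\partial_t\Delta h=\Delta h_t+2\langle \operatorname{Rc},\nabla^2h\rangle,\qquad R_t=\Delta R+2|\operatorname{Rc}|^2 .
\end{gathered}\tag{2}$$
As in [6], we also use Hamilton's trace Harnack inequality [8], which concerns the metric alone. It says that on a complete Ricci flow with bounded nonnegative curvature operator,
$$R_t+2\langle\nabla R,V\rangle+2\operatorname{Rc}(V,V)\ge-\frac Rt \tag{3}$$
for every $t>0$ and every tangent vector $V$. No result of [5] or [6] is used.

## 2. A maximum principle without growth conditions

We may assume that $u$ is smooth and positive on $M\times[0,T]$. The general case follows by starting at time $\varepsilon$ and letting $\varepsilon\to0$.

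Put
$$m=1-p\in(0,1),\qquad w=-v=\frac pm u^{-m}>0 .$$
Since $\nabla u^p=-u\nabla w$, equation (1) becomes
$$w_t+|\nabla w|^2=wZ,\qquad\text{where } Z=m(\Delta w-R). \tag{4}$$
Define
$$L=\partial_t-mw\Delta+2\langle\nabla w,\nabla\,\cdot\,\rangle .$$
This operator satisfies $L(hk)=hLk+kLh-2mw\langle\nabla h,\nabla k\rangle$. By (4),
$$Lw=|\nabla w|^2-mRw,\qquad L(w^2)=2pw|\nabla w|^2-2mRw^2. \tag{5}$$

**Lemma 2.** *Let $\beta>0$. Let $Q$ be smooth on $M\times(0,T]$, with $Q\to-\infty$ locally uniformly on $M$ as $t\to0$. Suppose that*
$$LQ\le-\frac{Q^2}{\beta w}\qquad\text{wherever }Q>0 .$$
*Then $Q\le0$.*

We compare $Q$ with a barrier $\psi w^2$. For this barrier, the diffusion term $mw\cdot w^2\Delta\psi$ and the absorption term $(\psi w^2)^2/(\beta w)$ are both cubic in $w$, so the size of $w$ plays no role.

*Proof.* For any smooth $\psi>0$, the product rule and (5) give
$$L(\psi w^2)=w^2(\psi_t-2mR\psi)-mw^3\Delta\psi+2(1-2m)w^2\langle\nabla w,\nabla\psi\rangle+2p\psi w|\nabla w|^2 .$$
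Completing the square in $\nabla w$ and using $|1-2m|\le1$, we obtain
$$L(\psi w^2)\ge w^2(\psi_t-2\Lambda\psi)-w^3\Big(m\Delta\psi+\frac{|\nabla\psi|^2}{2p\psi}\Big). \tag{6}$$

Fix $o\in M$ and let $f(x,t)=e^{2\Lambda(t-T)}d_{g(t)}(o,x)^2$. Since $0\le\operatorname{Rc}\le\Lambda g$, the function $f$ is continuous and nondecreasing in $t$. By completeness, its sublevel sets in $M\times[0,T]$ are compact. Fix $C>\beta(8n+24+8/p)$. For $\rho>0$, put
$$\psi=\frac{Ce^{2\Lambda t}\rho}{(\rho-f)^2}\qquad\text{on }\Omega=\{f<\rho,\ t>0\}.$$
We claim that $Q<\psi w^2$ on $\Omega$. At $x=o$ this says $Q(o,t)<Ce^{2\Lambda t}w(o,t)^2/\rho$. Since $o$ is arbitrary, letting $\rho\to\infty$ then proves the lemma.

Suppose the claim fails. The set $\{Q\ge\psi w^2\}\subset\Omega$ is compact, because $Q\to-\infty$ as $t\to0$ and $\psi\to\infty$ as $f\to\rho$. Choose a point $(x_0,t_0)$ of this set with $t_0$ least. Then
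$$Q\le\psi w^2\ \text{ near }(x_0,t_0)\text{ for }t\le t_0,\quad\text{with equality at }(x_0,t_0). \tag{7}$$

We now apply Calabi's trick. Let $d=d_{g(t_0)}$, and let $q$ be the midpoint of a minimizing geodesic from $o$ to $x_0$, with $q=o$ if $x_0=o$. In the definition of $\psi$, replace $f$ by
$$\tilde f(x)=e^{2\Lambda(t_0-T)}\big(d(o,q)+d(q,x)\big)^2 ,$$
which is smooth near $x_0$. We have $\tilde f\ge f$ for $t\le t_0$, with equality at $(x_0,t_0)$, so (7) still holds.

At $(x_0,t_0)$ we have $|\nabla\tilde f|^2\le4\tilde f\le4\rho$, and $\Delta\tilde f\le4n$ by Laplacian comparison. Hence at this point $\psi_t=2\Lambda\psi$ and
$$\frac{|\nabla\psi|^2}{\psi}=\frac{4\psi|\nabla\tilde f|^2}{(\rho-\tilde f)^2}\le\frac{16}{C}\psi^2,\qquad
\Delta\psi=\frac{2\psi\Delta\tilde f}{\rho-\tilde f}+\frac{6\psi|\nabla\tilde f|^2}{(\rho-\tilde f)^2}\le\frac{8n+24}{C}\psi^2 .$$
By (6) and the choice of $C$,
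$$L(\psi w^2)>-\frac{\psi^2w^3}{\beta}=-\frac{Q^2}{\beta w}\ge LQ\qquad\text{at }(x_0,t_0).$$
But (7) implies $L(Q-\psi w^2)\ge0$ there. This contradiction proves the claim. $\square$

## 3. Proof of Theorem 1

Set
$$P=2w_t+|\nabla w|^2-R,\qquad a(t)=\frac{2\alpha}{t}+K\Lambda,\qquad Q=P-aw .$$
Since $v=-w$, the theorem asserts that $Q\le0$. As $P$ and $w>0$ are smooth up to $t=0$, we have $Q\to-\infty$ locally uniformly as $t\to0$. It remains to check the differential inequality in Lemma 2.

We use three formulas:
$$\begin{aligned}
Lw_t&=Zw_t-2\operatorname{Rc}(\nabla w,\nabla w)+mw\big(2\langle\operatorname{Rc},\nabla^2w\rangle-R_t\big),\\
L|\nabla w|^2&=2Z|\nabla w|^2+2\operatorname{Rc}(\nabla w,\nabla w)-2mw\big(|\nabla^2w|^2+\operatorname{Rc}(\nabla w,\nabla w)+\langle\nabla R,\nabla w\rangle\big),\\
LR&=R_t+2\langle\nabla R,\nabla w\rangle-mw\big(R_t-2|\operatorname{Rc}|^2\big).
\end{aligned}\tag{8}$$
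For the first, apply $\partial_t$ to (4) and use (2). For the second, apply $2\langle\nabla w,\nabla\,\cdot\,\rangle$ to (4) and use (2) and the Bochner formula. The third is the definition of $L$, with $\Delta R=R_t-2|\operatorname{Rc}|^2$.

Write $H=R_t+2\langle\nabla R,\nabla w\rangle+2\operatorname{Rc}(\nabla w,\nabla w)$. Adding the formulas (8) with weights $2,1,-1$ and using (4), we get
$$LP=2wZ^2-2mw\,|\nabla^2w-\operatorname{Rc}|^2-(1+mw)H .$$
The tensor $\nabla^2w-\operatorname{Rc}$ has trace $Z/m$, so its squared norm is at least $Z^2/(nm^2)$. Also $H\ge-R/t$ by (3), and $\frac1{nm}-1=\frac1\alpha$. Therefore
$$LP\le-\frac{(2wZ)^2}{2\alpha w}+(1+mw)\frac Rt . \tag{9}$$

Consider a point where $Q>0$. By (4),
$$2wZ=Q+aw+R+|\nabla w|^2 .$$
All four terms are nonnegative, so $(2wZ)^2\ge Q^2+a^2w^2+2awR$. By (5), $L(aw)\ge(a'-m\Lambda a)w$. Thus (9) gives
$$LQ\le-\frac{Q^2}{2\alpha w}-R\Big[\frac a\alpha-\frac1t\Big]-w\Big[a'+\frac{a^2}{2\alpha}-m\Lambda\Big(a+\frac1t\Big)\Big].$$
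The first bracket is positive. The second equals
$$\frac{2\Lambda}{t}\Big(K-m\big(\alpha+\tfrac12\big)\Big)+\frac{K\Lambda^2}{2\alpha}\big(K-2\alpha m\big),$$
which is nonnegative by the definition of $K$. Lemma 2 with $\beta=2\alpha$ gives $Q\le0$. $\square$

## 4. Supplement: the estimates with a parameter

Theorem 1 is the case $b=2$ of the following result.

**Theorem 3.** *Let $b>1$, and suppose that $m=1-p$ satisfies $0<bnm<2\min\{1,b-1\}$. Put*
$$\alpha_b=\frac{bnm}{2-bnm},\qquad \beta=b\alpha_b,\qquad c=\frac{2\max\{b-2,0\}}{bn},\qquad \sigma=\frac{(n-1)(b-2)^2m}{2n},$$
$$K_b=\max\Big\{\frac{(m+c)\beta+m}{2},\ (m+c)\beta+\sqrt{\beta\sigma}\Big\}.$$
*Then every smooth positive solution of (1) on $M\times(0,T]$ satisfies*
$$\frac{|\nabla v|^2}{v}-b\frac{v_t}{v}-(b-1)\frac Rv+K_bR_{\max}+\frac{b\alpha_b}{t}\ge0 .$$

The ranges of $p$ and the constants are exactly those of [6, Theorem 2.6] for $1<b<2$, and of [6, Theorem 2.11] for $b\ge2$.

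*Proof.* The hypothesis implies $0<m<1$, $\alpha_b>0$ and $(2-b)\alpha_b\le b-1$. Now set
$$P=bw_t+|\nabla w|^2-(b-1)R,\qquad a=\frac\beta t+K_b\Lambda,\qquad Q=P-aw,$$
$$N=bwZ=P+(b-1)\big(|\nabla w|^2+R\big).$$
Again we must show that $Q\le0$. Adding the formulas (8) with weights $b,1,1-b$ gives
$$LP=bwZ^2+(2-b)Z|\nabla w|^2-2mw\Big|\nabla^2w-\frac b2\operatorname{Rc}\Big|^2+\frac{(b-2)^2}{2}mw|\operatorname{Rc}|^2-(b-1+mw)H .$$
Using (3), $|\operatorname{Rc}|^2\le R^2$ and $|\nabla^2w-\frac b2\operatorname{Rc}|^2\ge\frac1n\big(\frac Zm-\frac{b-2}{2}R\big)^2$, we obtain
$$LP\le-\frac{N}{\beta w}\Big[N-(2-b)\alpha_b|\nabla w|^2-\frac{2(b-2)}{bn}\beta Rw\Big]+\sigma wR^2+(b-1+mw)\frac Rt . \tag{10}$$

Let $\bar a=a-\beta c\Lambda$. Since $K_b\ge\beta c$, we have $\bar a\ge\beta/t$. At a point where $Q>0$, the bracket in (10) is at least $Q+\bar aw>0$, and $N\ge Q+aw+(b-1)R>0$. The product of $N$ and the bracket is therefore at least
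$$Q^2+a\bar aw^2+(b-1)\frac{\beta Rw}{t}.$$
Together with $L(aw)\ge(a'-m\Lambda a)w$, this gives
$$LQ\le-\frac{Q^2}{\beta w}-w\Big[a'+\frac{a\bar a}{\beta}-m\Lambda\Big(a+\frac1t\Big)-\sigma\Lambda^2\Big].$$
The last bracket equals
$$\frac\Lambda t\big(2K_b-(m+c)\beta-m\big)+\frac{\Lambda^2}{\beta}\Big(K_b\big(K_b-(m+c)\beta\big)-\beta\sigma\Big),$$
which is nonnegative by the definition of $K_b$. Lemma 2 gives $Q\le0$. $\square$
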